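\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Zeros of Dirichlet series with oscillating coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balasubramanian and Ramachandra showed that a Dirichlet series whose
coefficients have partial sums $x+O(1)$ has $\gg T\log T$ zeros with
$\re s>1/2-\delta$ and $T<\im s\le 2T$. Their method uses no functional
equation or Euler product, but it needs the coefficients to have a non-zero
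mean. We prove that $T\log T$ is the exact order of the number of these zeros
for every Dirichlet series with coefficients of modulus $\asymp1$ that
continues with finite order past the line $\re s=1/2$. This applies to the
Thue--Morse series, for which the previous lower bound was of order $T$. For
coefficients subject only to two moment conditions, we obtain the same lower
bound up to a factor of $(\log\log T)^{3+\ep}$, by means of a new estimate for
the small values of arbitrary Dirichlet polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann--von Mangoldt formula shows that $\zeta(s)$ has $\asymp T\log T$
zeros with ordinates between $T$ and $2T$, and by the theorem of Bohr and
Landau almost all of them lie close to the critical line. The upper bounds
behind these facts hold for very general Dirichlet series, since they only use
Jensen's formula and mean value estimates. The existence of so many zeros, on
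the other hand, is read off from the gamma factor in the functional equation.
Without a functional equation much less is known. For instance, the general
lower bounds of Bombieri and Perelli \cite{BoPe} and B.~Q.~Li \cite{BQLi} for
the number of zeros and poles of a Dirichlet series are at best linear.

\subsection{Counting zeros without a functional equation}
Let
$$f(s)=\sum_{n=1}^\infty \frac{a_n}{n^s}$$
converge absolutely for $\re s>1$. We say that $f$ has \emph{finite order in
$\re s>\alpha$} if, for some $t_0$ and $C$, it continues analytically to the
region $\sigma>\alpha$, $t>t_0$, and satisfies $|f(\sigma+it)|\le t^C$ there.
We write $N_f(\sigma,T)$ for the number of zeros $\beta+i\gamma$ of $f$ with
$\beta>\sigma$ and $T<\gamma\le2T$, counted with multiplicity.

In a long series of papers begun in the 1970s, Ramachandra and Balasubramanian
showed that continuation past the line $\re s=1/2$ is already enough to produce
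zeros (see the survey \cite{RaSurvey}, and \cite{BRS,RaXIX}). Fix
$0<\alpha<\sigma_0<1/2$. If the $a_n$ are bounded and
$\sum_{n\le x}a_n=x+O(x^{\alpha})$, they proved in \cite{BRXIV}, improving on
\cite{BRVI}, that
\begin{equation}\label{Eq.BR}
N_f(\sigma_0,T)\gg \frac{T\log T}{\log\log T}.
\end{equation}
When $\sum_{n\le x}a_n=x+O(1)$ they obtained the optimal bound $\gg T\log T$.
Their theorems allow more general frequencies, smooth weights and linear
phases. However, the bounds of this strength all rely on a main term, which
makes $f$ correlate with a function resembling $\zeta(s)$. For coefficients
with no main term, the general lower bounds that we know of do not exceed the
order $T$. For example, when $f$ has an Euler product, \cite{BRIX} gives about
$T/\log\log\log T$ zeros, though in a much narrower region. Thus their work
leaves the following problem open.

\begin{prob}\label{Prob}
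Let $a_n=\pm1$, or more generally $|a_n|\asymp1$, and suppose that $f$ has
finite order in $\re s>\alpha$ for some $\alpha<1/2$. Is it true that
$N_f(\sigma_0,T)\asymp T\log T$ for every fixed $\alpha<\sigma_0<1/2$?
\end{prob}

Our first result answers this affirmatively. The lower bound on the
coefficients is only needed on average over the primes.

\begin{thm}\label{Thm:Main}
Let $f$ have finite order in $\re s>\alpha$, where $\alpha<1/2$. Suppose that
$a_n\ll\tau(n)^A$ for some $A\ge0$, and that for large $x$
\begin{equation}\label{Eq.HypPrimes}
\sum_{n\le x}|a_n|^2\ll x
\qquad\text{and}\qquad
\sum_{p\le x}|a_p|^2\gg \frac{x}{\log x}.
\end{equation}
Then for every fixed $\alpha<\sigma_0<1/2$ and all large $T$ we have
$$N_f(\sigma_0,T)\asymp T\log T.$$
\end{thm}

If the partial sums of the coefficients are small, these zeros can be located
from both sides.

\begin{cor}\label{Cor}
Suppose that the $a_n$ are bounded, that $\sum_{p\le x}|a_p|^2\gg x/\log x$,
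and that $\sum_{n\le x}a_n\ll_\ep x^\ep$ for every $\ep>0$. Then for each fixed
$0<\delta<1/2$, the number of zeros of $f$ with $|\beta-1/2|<\delta$ and
$T<\gamma\le 2T$ is $\asymp T\log T$.
\end{cor}

One example is the Thue--Morse series $\sum_{n\ge0}(-1)^{s_2(n)}(n+1)^{-s}$,
where $s_2(n)$ is the sum of the binary digits of $n$. Allouche and Cohen
\cite{AlCo} showed that it is entire and vanishes at the negative integers and
on $(2\pi i/\log2)\mathbb Z$, and Allouche \cite{Al} asked whether it has other
zeros. Very recently S.~Li \cite{SLi} showed that it does. In particular, it
has $\gg T$ simple zeros with $\re s>1$ up to height $T$. Corollary \ref{Cor}
shows that it has $\asymp T\log T$ zeros near the critical line, as $\zeta(s)$
does. A second example is Hecke's series $\sum_{n\ge1}(\{n\xi\}-1/2)n^{-s}$,
where $\xi$ is any real algebraic irrational. Here the hypotheses follow from
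Vinogradov's theorem on the equidistribution of $p\xi$ modulo one, and from the
discrepancy bound for $n\xi$ given by Roth's theorem (see
\cite[Chapter 2]{KuNi}).

\subsection{General coefficients and small values of Dirichlet polynomials}
Our second result assumes nothing about the coefficients beyond their average
size. They may, for example, vanish at all primes.

\begin{thm}\label{Thm:General}
Let $f$ have finite order in $\re s>\alpha$, where $\alpha<1/2$. Suppose that
for some $A\ge0$ and all large $x$
\begin{equation}\label{Eq.HypMoments}
\sum_{n\le x}|a_n|^4\ll x(\log x)^A
\qquad\text{and}\qquad
\sum_{n\le x}|a_n|^2\gg \frac{x}{(\log x)^{A}}.
\end{equation}
Then for fixed $\alpha<\sigma_0<1/2$ and $\ep>0$, and all large $T$, we have
$$\frac{T\log T}{(\log\log T)^{3+\ep}}\ll N_f(\sigma_0,T)\ll T\log T.$$
\end{thm}

\begin{rem}
We have not been able to remove the power of $\log\log T$ in this generality,
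and \eqref{Eq.BR} is stronger in the cases where it applies. Unlike the
arguments of \cite{BRXIV}, ours use unique factorization, and so are limited to
ordinary Dirichlet series. Since our hypotheses are unaffected by a change of
$a_1$, all the results above also hold for the solutions of $f(s)=a$, for any
fixed $a\in\mathbb C$.
\end{rem}

To prove Theorem \ref{Thm:General} we must show that a Dirichlet polynomial with
unknown coefficients is not too small for a positive proportion of $t$.
Comparing its second and fourth moments loses a power of $\log T$ in this
proportion. We use the following estimate instead.

\begin{thm}\label{Thm:SmallValues}
For each $0<\eta<1$ there is a constant $C_\eta$ with the following property.
Let $N,d\ge2$ and $1\le d_0\le d$ be integers. Let $b_n$ be complex numbers,
supported on the integers $n\le N$ with $\Omega(n)\le d$, such that
\begin{equation}\label{Eq.HypB}
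\sum_n|b_n|^2=1\qquad\text{and}\qquad
\sum_{\Omega(n)\le d_0}|b_n|^2\ge\frac12.
\end{equation}
If $I$ is an interval of length $|I|\ge N^{C_\eta d^3\log d}$, then
$$\Big|\sum_n b_nn^{-it}\Big|\ge d^{-C_\eta d_0}$$
for all $t\in I$ outside a set of measure at most $\eta|I|$.
\end{thm}

One may always take $d_0=d$. The shape of the resulting bound $d^{-C_\eta d}$
cannot be improved, as the normalized $d$-th power of a long sum over primes
shows.

We now outline the proofs. We place a disc of fixed radius at each height $t$,
with its center far to the right and its left edge just past the critical line.
If $f$ has few zeros in this disc, then by Jensen's formula and a three circles
argument it is not large in a slightly smaller disc. This principle goes back
to Littlewood, and is the one used by Balasubramanian and Ramachandra (see
\cite{BRS}). It forces the high Taylor coefficients of $f$ at the center to be
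exponentially small. As in Tur\'an's work on zeros of $\zeta(s)$, these
coefficients are essentially Dirichlet polynomials, so it remains to control
their small values. Jensen's formula was combined with small value estimates
from a random model by Lamzouri and Nath \cite{LaNa}, to bound from above the
number of real zeros of $L'(s,\chi_d)$. Here the combination gives lower
bounds.

For Theorem \ref{Thm:Main}, we correlate a sum of Taylor coefficients with a sum
over primes along a short segment. The correlation has mean $\gg1$, and it has
bounded mean square because the fractions $n/p$ with $p\nmid n$ are distinct.
For Theorem \ref{Thm:SmallValues}, we construct a mollifier for an arbitrary
Dirichlet polynomial, by applying the heat semigroup of a torus to a truncated
reciprocal. The derivative estimates needed for this (Lemmas \ref{Lem:LogDer}
and \ref{Lem:Higher}) are analogues on the torus of estimates for Gaussian
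polynomials due to Kane \cite{Ka}, as developed in \cite{OST} and \cite{KeMe}.
In that setting, Diakonikolas and Kane \cite{DiKa} have recently built low
degree polynomial approximations to threshold functions by smoothing the
indicator of a set on which such estimates hold. Proposition
\ref{Pro:Mollifier} is close in spirit to their construction.

\subsection*{Notation}
The letter $p$ denotes a prime, $\tau(n)$ is the number of divisors of $n$, and
$\Omega(n)$ is the number of its prime factors, counted with multiplicity. In
Sections \ref{Sec:Mean} and \ref{Sec:Small}, implied constants are absolute
unless a subscript indicates otherwise. In the other sections they may depend
on $f$ and on all fixed parameters, but not on $T$, $t$ or the order of a
derivative. The constants $C$ and $C_\eta$ may change from line to line.

\subsection*{Organization of the paper}
Section \ref{Sec:Mean} contains two mean value estimates and introduces the
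random model. Section \ref{Sec:Jensen} relates the zeros of $f$ to its Taylor
coefficients, and gives the upper bounds for $N_f(\sigma_0,T)$. Theorem
\ref{Thm:Main} and Corollary \ref{Cor} are proved in Section \ref{Sec:Primes},
Theorem \ref{Thm:SmallValues} in Section \ref{Sec:Small}, and Theorem
\ref{Thm:General} in Section \ref{Sec:General}.

\section{Mean values of Dirichlet polynomials}\label{Sec:Mean}

We use the mean value theorem of Montgomery and Vaughan \cite{MoVa}. It states
that if $\lambda_1,\dots,\lambda_J$ are real numbers whose mutual distances are
at least $\Delta>0$, then for every interval $I$
\begin{equation}\label{Eq.MV}
\int_I\Big|\sum_j c_je^{-i\lambda_jt}\Big|^2dt
=\big(|I|+O(\Delta^{-1})\big)\sum_j|c_j|^2.
\end{equation}

\begin{lem}\label{Lem:Mean}
Let $S(t)=\sum_r c_rr^{-it}$, where $r$ runs over the positive rationals whose
numerator and denominator are at most $Y$. Then for every interval $I$
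\begin{align*}
\int_I|S(t)|^2dt&=\big(|I|+O(Y^2)\big)\sum_r|c_r|^2,\\
\int_IS(t)\,dt&=c_1|I|+O\Big(Y^2\Big(\sum_r|c_r|^2\Big)^{1/2}\Big).
\end{align*}
\end{lem}

\begin{proof}
Distinct positive integers $u,v$ satisfy $|\log(u/v)|\ge1/\max(u,v)$. Hence the
first estimate follows from \eqref{Eq.MV} with $\Delta=Y^{-2}$. For the second,
note that $|\int_Ir^{-it}dt|\le2Y$ if $r\ne1$, and apply the Cauchy--Schwarz
inequality to the at most $Y^2$ terms.
\end{proof}

We next describe the random model. Let $\theta=(\theta_p)_{p\le N}$ be uniformly
distributed on the torus $(\mathbb R/2\pi\mathbb Z)^{\pi(N)}$. Put
$X(p)=e^{i\theta_p}$, and extend $X$ completely multiplicatively to the positive
rationals composed of primes $p\le N$. A trigonometric polynomial
$\sum_\nu c_\nu e^{i\nu\cdot\theta}$ has \emph{degree at most $d$} if
$|\nu|_1:=\sum_p|\nu_p|\le d$ whenever $c_\nu\ne0$. Equivalently, it is a linear
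combination of the $X(u/v)$ with $\Omega(uv)\le d$. We write
$\|G\|_2=(\ex|G|^2)^{1/2}$. The $X(r)$ are orthonormal, by unique
factorization.

\begin{lem}\label{Lem:Product}
Let $P=\sum_{\Omega(n)\le d}b_nX(n)$, and let $G$ be a trigonometric polynomial
of degree at most $l$. Then
$$\|PG\|_2\le\big(2(l+d+1)\big)^d\,\|P\|_2\|G\|_2.$$
\end{lem}

\begin{proof}
Write $G=\sum_rg_rX(r)$. Given $n$ and a fraction $r=u/v$ in lowest terms, put
$e=(n,v)$ and $n=me$. Then $r'=nr$ has numerator $mu$ in lowest terms. Thus the
coefficient of $X(r')$ in $PG$ has modulus at most
$$\sum_m\sum_e|b_{me}|\,|g_{r'/(me)}|,$$
where $m$ divides the numerator of $r'$, $e$ divides the denominator of
$r'/(me)$, and $\Omega(m),\Omega(e)\le d$. All numerators and denominators that
occur have at most $l+d$ prime factors, so each has at most $H=(l+d+1)^d$
divisors with at most $d$ prime factors. By the Cauchy--Schwarz inequality, the
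square of the sum above is at most
$$H\sum_m\Big(\sum_{e\ge1}|b_{me}|^2\Big)\Big(\sum_e|g_{r'/(me)}|^2\Big),$$
where we keep the conditions on $e$ in the last sum only. For fixed $m$, summing
the last factor over $r'$ counts each $|g_r|^2$ at most $H$ times. Finally,
$\sum_{m,e}|b_{me}|^2=\sum_n\tau(n)|b_n|^2\le2^d\|P\|_2^2$.
\end{proof}

\section{Zeros in a disc and Taylor coefficients}\label{Sec:Jensen}

We begin with a quantitative form of the principle that a function with few
zeros cannot grow quickly.

\begin{lem}\label{Lem:ThreeCircles}
Fix $1<r_1<r_2<r_3$ and $0<\kappa<1$ with $r_2<r_1^{1-\kappa}r_3^\kappa$. Let $g$
be analytic on the closed disc $|z|\le r_3$, with no zeros in $|z|\le1$ and $k$
zeros in $|z|<r_3$. Put $U(r)=\log\max_{|z|\le r}|g(z)/g(0)|$. Then
$$U(r_2)\ll\big(U(r_1)+k\big)^{1-\kappa}U(r_3)^\kappa+k,$$
where the implied constant depends only on $r_1,r_2,r_3$ and $\kappa$.
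\end{lem}

\begin{proof}
Let $z_1,\dots,z_k$ be the zeros, and put
$$B(z)=\prod_{j\le k}\frac{r_3(z-z_j)}{r_3^2-\overline{z_j}z},
\qquad h=\frac gB.$$
Then $|B|\le1$ in the disc, with equality on its boundary, and $h$ has no zeros
in $|z|<r_3$. Write $\ell(z)=\log(h(z)/h(0))=\sum_{n\ge1}\ell_nz^n$. Since
$|h(0)|\ge|g(0)|$, we have $\re\ell\le U(r_3)$ in $|z|<r_3$ by the maximum
principle, and $\re\ell\le U(r_1)-\log|B|$ on $|z|=r_1$. By Jensen's formula,
the mean of $-\log|B|$ on $|z|=r_1$ equals
$$\sum_{j\le k}\log\frac{r_3}{\max(r_1,|z_j|)}\le k\log r_3.$$
On any circle $|z|=r<r_3$ the function $\re\ell$ has mean zero. Hence
$|\ell_n|r^n$ is at most twice the mean of $|\re\ell|$, which is four times the
mean of $\max(\re\ell,0)$. Taking $r=r_1$, and letting $r\to r_3$, we get
$$\ell_n\ll(U(r_1)+k)r_1^{-n}\qquad\text{and}\qquad\ell_n\ll U(r_3)r_3^{-n}.$$
We take a weighted geometric mean of these bounds and sum over $n$. This gives
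$\ell(z)\ll(U(r_1)+k)^{1-\kappa}U(r_3)^\kappa$ for $|z|\le r_2$. The lemma
follows, since $|B(0)|\ge r_3^{-k}$ and so
$\log|g(z)/g(0)|\le|\ell(z)|+k\log r_3$.
\end{proof}

Now let $f$ and $\sigma_0$ be as in Theorem \ref{Thm:Main} or Theorem
\ref{Thm:General}, and put $\delta=1/2-\sigma_0$. Let $a_{n_0}$ be the first
non-zero coefficient. We fix $R\ge6$ so large that
$|f(s)|\ge\frac12|a_{n_0}|n_0^{-\re s}$ for $\re s\ge R-1/2$. For $t\asymp T$ we
put
$$s_t=\frac12+R+it,\qquad
U_t(r)=\log\max_{|s-s_t|\le r}\Big|\frac{f(s)}{f(s_t)}\Big|,$$
and we let $k(t)$ be the number of zeros of $f$ in the disc $|s-s_t|<R+\delta$.
We have $|f(s_t)|\asymp1$, $U_t(2)\ll1$, and $U_t(r)\ll\log T$ for each fixed
$r<R+1/2-\alpha$.

Fix $\delta<\delta'<1/2-\alpha$. By Jensen's formula each disc
$|s-s_t|\le R+\delta'$ contains $O(\log T)$ zeros, and $O(T)$ such discs cover
the rectangle $\sigma_0\le\re s\le R$, $T\le\im s\le2T$. Therefore
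$N_f(\sigma_0,T)\ll T\log T$, which is the upper bound in both theorems.

In the other direction, every zero counted by $k(t)$ has real part greater than
$\sigma_0$, and is counted only for $t$ in an interval of length at most
$2(R+\delta)$. Hence
\begin{equation}\label{Eq.Count}
N_f(\sigma_0,T)\gg\int_{T+R+\delta}^{2T-R-\delta}k(t)\,dt.
\end{equation}
Moreover, Lemma \ref{Lem:ThreeCircles} with radii $2$, $R+\delta/2$ and
$R+\delta$ shows that for some fixed $0<\kappa_0<1$
\begin{equation}\label{Eq.FewZeros}
U_t(R+\delta/2)\ll(1+k(t))^{1-\kappa_0}(\log T)^{\kappa_0}+k(t).
\end{equation}

To bound $U_t$ from below we use the normalized Taylor coefficients
$$D_K(t):=\frac{(-R)^K}{K!}f^{(K)}(s_t)
=\sum_{n=1}^\infty\frac{a_nw_K(n)}{n^{1/2+it}},
\qquad w_K(n):=\frac{(R\log n)^K}{K!\,n^R}.$$
Note that $w_K(n)$ is the probability that a Poisson random variable of mean
$R\log n$ equals $K$.

\begin{lem}\label{Lem:Taylor}
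Let $K\ge0$ be an integer. If $Y\ge e^K$, then
\begin{equation}\label{Eq.Truncate}
D_K(t)=\sum_{n\le Y}\frac{a_nw_K(n)}{n^{1/2+it}}+O\Big(\frac1Y\Big).
\end{equation}
If $0<\omega\le\delta$ and $h$ is real with $|h|\le\omega/2$, then
\begin{equation}\label{Eq.Cauchy}
D_K(t+h)\ll\Big(1+\frac{\omega}{2R}\Big)^{-K}\exp\big(U_t(R+\omega)\big).
\end{equation}
\end{lem}

\begin{proof}
Since $u^K/K!\le2^Ke^{u/2}$ for $u\ge0$, we have $w_K(n)\le2^Kn^{-3}$. As
$\sum_n|a_n|n^{-3/2}$ converges, the terms with $n>Y$ contribute
$\ll2^KY^{-2}\le1/Y$. The bound \eqref{Eq.Cauchy} is Cauchy's estimate on the
circle of center $s_{t+h}$ and radius $R+\omega/2$, which lies in the disc
$|s-s_t|\le R+\omega$.
\end{proof}

\section{Correlating with a sum over primes: Proof of Theorem
\ref{Thm:Main}}\label{Sec:Primes}

Theorem \ref{Thm:Main} will follow quickly from the next proposition.

\begin{pro}\label{Pro:Large}
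Under the hypotheses of Theorem \ref{Thm:Main}, we have
$U_t(R+\delta/2)\gg\log T$ for all $t$ in a subset of $[T,2T]$ of measure
$\gg T$.
\end{pro}

\begin{proof}
Let $L=\lfloor(\log T)/20\rfloor$, $Y=e^{6L}$ and $x=e^{2L/R}$, so that
$x^2\le Y\le T^{3/10}$. Put $W(n)=\sum_{K=L}^{6L}w_K(n)$. Then $0\le W(n)\le1$.
If $x<n\le x^2$, then $2L<R\log n\le4L$, so $W(n)\ge1/2$ by Chebyshev's
inequality. We define
$$F(t)=\sum_{n\le Y}\frac{a_nW(n)}{n^{1/2+it}}
\qquad\text{and}\qquad
B(t)=\sum_{x<p\le x^2}\frac{a_p}{p^{1/2+it}}.$$
In the rest of this proof, $p$ runs over $(x,x^2]$. The $a_p$ are bounded, so
\eqref{Eq.HypPrimes} and partial summation give
\begin{equation}\label{Eq.PrimeMass}
\sum_{p}\frac{|a_p|^2}{p}\asymp\sum_p\frac1p\asymp1.
\end{equation}

Fix a smooth function $\phi\ge0$ of integral $1$, supported in
$[-\delta/4,\delta/4]$. Its Fourier transform
$\widehat\phi(u)=\int\phi(h)e^{-ihu}dh$ decays faster than any power of $|u|$.
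Consider
\begin{align*}
S(t)&:=\int\phi(h)F(t+h)\overline{B(t+h)}\,dh\\
&=\sum_{n\le Y}\sum_p\frac{a_nW(n)\overline{a_p}}{\sqrt{np}}\,
\widehat\phi\Big(\log\frac np\Big)\Big(\frac np\Big)^{-it}
=:\sum_rc_rr^{-it}.
\end{align*}
By \eqref{Eq.PrimeMass}, its constant term satisfies
$c_1=\sum_p|a_p|^2W(p)/p\gg1$.

We claim that $\sum_r|c_r|^2\ll1$. A rational $r$ that is not an integer has at
most one representation as $n/p$. Hence
$$\sum_{r\notin\mathbb Z}|c_r|^2\le\sum_p\frac{|a_p|^2}{p}
\sum_{n}\frac{|a_n|^2}{n}\Big|\widehat\phi\Big(\log\frac np\Big)\Big|^2\ll1,$$
because by \eqref{Eq.HypPrimes} the sum of $|a_n|^2/n$ over each range
$e^j\le n<e^{j+1}$ is $O(1)$. If $r=m$ is an integer, then $n=mp$ and
$a_{mp}\ll\tau(m)^A$, so that
$$c_m\ll\frac{\tau(m)^A}{\sqrt m}\,|\widehat\phi(\log m)|.$$
The sum of $\tau(m)^{2A}/m$ over $m\le e^j$ grows at most like a power of $j$.
Therefore $\sum_m|c_m|^2\ll1$, which proves the claim.

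Lemma \ref{Lem:Mean} now yields
$$\frac1T\int_T^{2T}S(t)\,dt=c_1+o(1)
\qquad\text{and}\qquad\frac1T\int_T^{2T}|S(t)|^2dt\ll1.$$
By the Cauchy--Schwarz inequality, $|S(t)|\ge c_1/2$ on a subset of $[T,2T]$ of
measure $\gg T$. Also, Lemma \ref{Lem:Mean} and \eqref{Eq.PrimeMass} show that
$\int\phi(h)|B(t+h)|\,dh\le\log T$ for $t\in[T,2T]$ outside a set of measure
$o(T)$. When both inequalities hold, there is an $h$ with $|h|\le\delta/4$ and
$|F(t+h)|\gg1/\log T$. By \eqref{Eq.Truncate}, there is then an integer
$L\le K\le6L$ with $|D_K(t+h)|\gg(\log T)^{-2}$. Applying \eqref{Eq.Cauchy} with
$\omega=\delta/2$, we conclude that
$$U_t(R+\delta/2)\ge L\log\Big(1+\frac\delta{4R}\Big)-O(\log\log T)\gg\log T.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
The upper bound was proved in Section \ref{Sec:Jensen}. By Proposition
\ref{Pro:Large} and \eqref{Eq.FewZeros}, we have $k(t)\gg\log T$ on a subset of
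$[T,2T]$ of measure $\gg T$. The lower bound now follows from \eqref{Eq.Count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $E(u)=\sum_{n\le u}a_n$. By partial summation, $f$ has finite order in
$\re s>\alpha$ for every $\alpha>0$. Thus $N_f(1/2-\delta,T)\asymp T\log T$ by
Theorem \ref{Thm:Main}, and it suffices to show that only $O(T)$ of these zeros
have $\beta\ge1/2+\delta$. This is the classical Bohr--Landau argument. For
$s=\sigma+it$ with $1/2+\delta/4\le\sigma\le2R+1$, we have
$$f(s)=\sum_{n\le T}\frac{a_n}{n^s}-\frac{E(T)}{T^s}
+s\int_T^\infty\frac{E(u)}{u^{s+1}}\,du.$$
By Plancherel's theorem,
$$\int_{\mathbb R}\Big|\int_T^\infty\frac{E(u)}{u^{s+1}}\,du\Big|^2dt
=2\pi\int_T^\infty\frac{|E(u)|^2}{u^{2\sigma+1}}\,du\ll\frac1T.$$
Together with \eqref{Eq.MV}, this gives
$\int_{T/2}^{3T}|f(\sigma+it)|^2dt\ll T$, uniformly in this range of $\sigma$.
By Jensen's formula, the number of zeros in the disc $|s-s_t|\le R-\delta/2$ is
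$$\ll1+\int_0^{2\pi}\big|f\big(s_t+(R-\delta/4)e^{iy}\big)\big|^2dy.$$
Each zero with $\beta\ge1/2+\delta$ and $T<\gamma\le2T$ lies in this disc for a
set of $t\in[T/2,3T]$ of measure $\gg1$. Integrating over $t$ completes the
proof.
\end{proof}

\section{Small values of Dirichlet polynomials: Proof of Theorem
\ref{Thm:SmallValues}}\label{Sec:Small}

In this section we work in the random model of Section \ref{Sec:Mean}. Our aim
is to construct the following mollifier.

\begin{pro}\label{Pro:Mollifier}
Let $\eta$, $d$, $d_0$ and $b_n$ be as in Theorem \ref{Thm:SmallValues}, and put
$P=\sum_nb_nX(n)$. There is a trigonometric polynomial $M$ of degree
$\ll_\eta d^3\log d$ such that
$$\|1-PM\|_2^2\le9\eta\qquad\text{and}\qquad\|M\|_2\le d^{C_\eta d_0}.$$
\end{pro}

We need three lemmas. The first bounds a logarithmic derivative, uniformly in
the number of variables. If $\Phi$ takes values in a finite dimensional complex
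Hilbert space with norm $|\cdot|$, we write
$\nabla\Phi=(\partial\Phi/\partial\theta_p)_{p\le N}$, so that
$|\nabla\Phi|^2=\sum_p|\partial\Phi/\partial\theta_p|^2$. Iterating defines
$\nabla^j\Phi$. Recall that a non-zero trigonometric polynomial is non-zero
almost everywhere, and that the logarithm of its norm is integrable.

\begin{lem}\label{Lem:LogDer}
Let $d\ge1$, and let $\Phi$ be a non-zero trigonometric polynomial of degree at
most $d$ with values in a finite dimensional complex Hilbert space. Then
$$\ex\Big[\Big(\frac{|\nabla\Phi|}{|\Phi|}\Big)^{1/2}\Big]\ll\sqrt d.$$
\end{lem}

\begin{proof}
First let $\varphi$ be a non-zero scalar trigonometric polynomial in one
variable, of degree at most $d$. Write
$\varphi(y)=ce^{-idy}\prod_j(e^{iy}-z_j)$, with at most $2d$ factors. Then
$$\Big|\frac{\varphi'}{\varphi}(y)\Big|\le3d+|H_1(e^{-iy})|+|H_2(e^{iy})|,$$
where
$$H_1(z)=\sum_{|z_j|\le1}\frac1{1-z_jz}\qquad\text{and}\qquad
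H_2(z)=\sum_{|z_j|>1}\frac1{1-z/z_j}.$$
Each $H_i$ is either identically zero or analytic with positive real part in
$|z|<1$, and $0\le H_i(0)\le2d$. Since $|H_i|^{1/2}\le\sqrt2\re(H_i^{1/2})$, the
mean value property and Fatou's lemma give
\begin{equation}\label{Eq.OneVar}
\int_0^{2\pi}\Big|\frac{\varphi'}{\varphi}(y)\Big|^{1/2}dy\ll\sqrt d.
\end{equation}

Now let $\epsilon=(\epsilon_p)_{p\le N}$ be a vector of independent uniform
signs, and let $\xi$ be a standard complex Gaussian vector in the Hilbert space,
with $\theta,\epsilon,\xi$ independent. Almost surely, \eqref{Eq.OneVar} applies
to $\varphi(y)=\langle\Phi(\theta+y\epsilon),\xi\rangle$. The distribution of
$(\varphi(y),\varphi'(y))$ does not depend on $y$, and therefore
\begin{equation}\label{Eq.AtZero}
\ex\,|\varphi'(0)/\varphi(0)|^{1/2}\ll\sqrt d.
\end{equation}
Fix $\theta$ with $\Phi(\theta)\ne0$, and let $\ex'$ denote the expectation over
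$\epsilon$ and $\xi$. We have
$$\ex'|\varphi(0)|^2=|\Phi|^2,\qquad\ex'|\varphi'(0)|^2=|\nabla\Phi|^2,
\qquad\ex'|\varphi'(0)|^4\le6|\nabla\Phi|^4.$$
By H\"older's inequality, $\ex'|\varphi(0)|^{1/2}\le|\Phi|^{1/2}$ and
$\ex'|\varphi'(0)|^{1/4}\gg|\nabla\Phi|^{1/4}$. The Cauchy--Schwarz inequality
then gives
$$|\nabla\Phi|^{1/2}\ll\big(\ex'|\varphi'(0)|^{1/4}\big)^2
\le|\Phi|^{1/2}\;\ex'|\varphi'(0)/\varphi(0)|^{1/2}.$$
We divide by $|\Phi|^{1/2}$, average over $\theta$, and use \eqref{Eq.AtZero}.
\end{proof}

\begin{lem}\label{Lem:Higher}
For each $0<\eta<1$ there is a constant $0<c_\eta\le1$ such that the following
holds. If $Q$ is a non-zero scalar trigonometric polynomial of degree at most
$d$, where $d\ge1$, and $\lambda=c_\eta/d^2$, then with probability at least
$1-\eta$ we have
\begin{equation}\label{Eq.Higher}
\sum_{j\ge1}\frac{\lambda^j}{j!}|\nabla^jQ|^2\le\eta|Q|^2.
\end{equation}
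\end{lem}

\begin{proof}
We may assume that $Q$ is not constant, so that no $\nabla^iQ$ vanishes
identically. Put
$$Z_i=\max\Big(1,\frac{|\nabla^{i+1}Q|}{d\,|\nabla^iQ|}\Big).$$
Lemma \ref{Lem:LogDer} gives $\ex Z_i^{1/2}\ll1$. By H\"older's inequality,
$\ex(Z_0\cdots Z_{J-1})^{1/(2J)}\ll1$ uniformly in $J\ge1$. By Markov's
inequality and a union bound, with probability at least $1-\eta$ we have
$$(Z_0\cdots Z_{2^l-1})^{1/2^{l+1}}\le C(l+1)^2/\eta
\qquad\text{for all }l\ge0.$$
Assume this. Given $j\ge1$, choose $l$ with $j\le2^l<2j$. Since all $Z_i\ge1$,
$$\frac{|\nabla^jQ|^2}{|Q|^2}\le d^{2j}(Z_0\cdots Z_{2^l-1})^2
\le d^{2j}\big(C(l+1)^2/\eta\big)^{8j}\le(C_\eta d^2j)^j.$$
As $j^j/j!\le e^j$, the left side of \eqref{Eq.Higher} is at most
$|Q|^2\sum_{j\ge1}(eC_\eta c_\eta)^j$. It remains to take $c_\eta$ small enough.
\end{proof}

The third lemma is a lower bound for the Mahler measure.

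\begin{lem}\label{Lem:Mahler}
Let $d\ge2$ and $Q=\sum_{\Omega(n)\le d}q_nX(n)$, with $\|Q\|_2\le1$. Put
$Q_j=\sum_{\Omega(n)=j}q_nX(n)$. If $Q_j\ne0$, then
$$\ex\log|Q|\ge3\log\|Q_j\|_2-O\big((j+1)\log d\big).$$
\end{lem}

\begin{proof}
View $Q_j$ as a homogeneous polynomial in the variables $X(p)$. For
$0\le i\le j$, let $\Phi_i$ be the array of its partial derivatives of order $i$
with respect to these variables, indexed by ordered $i$-tuples of primes. Since
$|X(p)|=1$, we have $|\nabla\Phi_i|=|\Phi_{i+1}|$. By Lemma \ref{Lem:LogDer} and
the concavity of the logarithm, $\ex\log(|\Phi_{i+1}|/|\Phi_i|)\le\log(Cd)$ for
$i<j$. The array $\Phi_j$ is constant, and its entries include a positive
integer multiple of each coefficient of $Q_j$. Hence $|\Phi_j|\ge\|Q_j\|_2$, and
summing over $i$ gives
\begin{equation}\label{Eq.Homogeneous}
\ex\log|Q_j|\ge\log\|Q_j\|_2-j\log(Cd).
\end{equation}

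Next fix $\theta$ with $Q_j(\theta)\ne0$, and put
$\psi(z)=\sum_{l\le d}Q_l(\theta)z^l$ and $V=\sum_{l\le d}|Q_l(\theta)|$. The
function $\log(V/|\psi|)$ is non-negative and superharmonic on the closed unit
disc. By Cauchy's estimate, there is a point $z_0$ with $|z_0|=1/2$ and
$|\psi(z_0)|\ge2^{-j}|Q_j(\theta)|$. The Poisson kernel at $z_0$ is at least
$1/3$, so
$$\frac1{2\pi}\int_0^{2\pi}\log\frac{V}{|\psi(e^{iy})|}\,dy
\le3\log\frac{2^jV}{|Q_j(\theta)|}.$$
We have $\psi(e^{iy})=Q(\theta+(y,\dots,y))$. Averaging over $\theta$, we obtain
$$\ex\log|Q|\ge3\,\ex\log|Q_j|-3j\log2-2\,\ex\log V.$$
Since $\ex V\le\sqrt{d+1}$, the lemma follows from \eqref{Eq.Homogeneous}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:Mollifier}]
Let $\lambda=c_\eta/d^2$ be as in Lemma \ref{Lem:Higher}, and let $g$ be a
standard Gaussian vector in $\mathbb R^{\pi(N)}$, independent of $\theta$. The
heat operator
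$$\mathcal HF(\theta)=\ex_g\,F(\theta+\sqrt\lambda g)$$
multiplies the Fourier coefficient of $e^{i\nu\cdot\theta}$ by
$e^{-\lambda\nu\cdot\nu/2}$. Put $Q=\mathcal HP$. We have the identity
\begin{equation}\label{Eq.Variance}
\ex_g\big|P(\theta+\sqrt\lambda g)-Q(\theta)\big|^2
=\sum_{j\ge1}\frac{\lambda^j}{j!}|\nabla^jQ(\theta)|^2.
\end{equation}
Indeed, it follows on expanding $\ex_g|P(\theta+\sqrt\lambda g)|^2$ and using
$$\ex_g\,e^{i\sqrt\lambda(\nu-\nu')\cdot g}
=e^{-\lambda\nu\cdot\nu/2}\,e^{-\lambda\nu'\cdot\nu'/2}
\sum_{j\ge0}\frac{\lambda^j(\nu\cdot\nu')^j}{j!}.$$

We have $\|Q\|_2\le1$. Since $\lambda d^2\le1$, \eqref{Eq.HypB} shows that
$\|Q_j\|_2^2\gg1/d$ for some $j\le d_0$. Hence $\ex\log|Q|\ge-Cd_0\log d$, by
Lemma \ref{Lem:Mahler}. The positive part of $\log|Q|$ has mean at most $1$, so
its negative part has mean $O(d_0\log d)$. By Markov's inequality,
$|Q|\ge d^{-C_\eta d_0}$ with probability at least $1-\eta$. Let $\mathcal G$ be
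the set of $\theta$ for which both this bound and \eqref{Eq.Higher} hold. Then
$\pr(\mathcal G)\ge1-2\eta$.

Define $F=1/Q$ on $\mathcal G$, and $F=0$ elsewhere, so that
$|F|\le d^{C_\eta d_0}$. We first show that $\mathcal HF$ mollifies $P$. By the
Cauchy--Schwarz inequality, the translation invariance of $\theta$ and the
symmetry of $g$,
\begin{align*}
\|1-P\cdot\mathcal HF\|_2^2
&\le\ex\,\big|1-P(\theta)F(\theta+\sqrt\lambda g)\big|^2\\
&=\ex\,\big|1-P(\theta+\sqrt\lambda g)F(\theta)\big|^2\le3\eta.
\end{align*}
In the last step, the $\theta\notin\mathcal G$ contribute at most $2\eta$, and
the $\theta\in\mathcal G$ contribute at most $\eta$, by \eqref{Eq.Variance} and
\eqref{Eq.Higher}.

It remains to truncate. Let $F_l$ be the part of the Fourier series of $F$ with
$|\nu|_1=l$, and put $M=\sum_{l\le D}\mathcal HF_l$, where
$D=\lceil C'_\eta d^3\log d\rceil$. Then
$\|M\|_2\le\|F\|_2\le d^{C_\eta d_0}$. Integer vectors satisfy
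$\nu\cdot\nu\ge|\nu|_1$, so $\|\mathcal HF_l\|_2\le e^{-\lambda l/2}\|F\|_2$.
Lemma \ref{Lem:Product} now gives
$$\|P\cdot(\mathcal HF-M)\|_2
\le d^{C_\eta d}\sum_{l>D}\big(2(l+d+1)\big)^de^{-\lambda l/2}.$$
Note that $\lambda D\ge c_\eta C_\eta'd\log d$. If $C'_\eta$ is large enough,
then $(2(l+d+1))^d\le e^{\lambda l/4}$ for all $l>D$, and the right side is at
most $4\lambda^{-1}d^{C_\eta d}e^{-\lambda D/4}\le\sqrt\eta$. Therefore
$\|1-PM\|_2\le(\sqrt3+1)\sqrt\eta\le3\sqrt\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:SmallValues}]
Let $M$ be given by Proposition \ref{Pro:Mollifier}, with degree at most
$D\ll_\eta d^3\log d$. We substitute $X(p)=p^{-it}$, and denote the resulting
functions by $P(t)$ and $M(t)$. Lemma \ref{Lem:Mean} applies to both $M(t)$ and
$1-P(t)M(t)$, with $Y=N^{D+1}$. If the constant in the lower bound for $|I|$ is
large enough, it gives
$$\int_I|1-P(t)M(t)|^2dt\le18\eta|I|\qquad\text{and}\qquad
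\int_I|M(t)|^2dt\le2\|M\|_2^2\,|I|.$$
Thus, outside a subset of $I$ of measure at most $74\eta|I|$, we have
$|P(t)M(t)|\ge1/2$ and $|M(t)|\le\eta^{-1/2}d^{C_\eta d_0}$. The theorem follows
on replacing $\eta$ by $\eta/74$ and enlarging $C_\eta$.
\end{proof}

\section{Series with general coefficients: Proof of Theorem
\ref{Thm:General}}\label{Sec:General}

We keep the notation of Section \ref{Sec:Jensen} and assume
\eqref{Eq.HypMoments}. We fix $0<\ep<1$, and put
$$\mathcal L=\log\log T\qquad\text{and}\qquad
K=\Big\lfloor\frac{\log T}{\mathcal L^{3+\ep}}\Big\rfloor.$$
By the Cauchy--Schwarz inequality, for $x\ge2$ we have
\begin{equation}\label{Eq.Second}
\sum_{n\le x}|a_n|^2\ll x(\log x)^{A/2}.
\end{equation}

\begin{pro}\label{Pro:DK}
We have $|D_K(t)|\ge\exp(-\mathcal L^2)$ for all $t\in[T,2T]$ outside a set of
measure at most $T/4$.
\end{pro}

\begin{proof}
Let $N=\lceil e^K\rceil$, and put $\beta_n=a_nw_K(n)/\sqrt n$ for $n\le N$. By
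\eqref{Eq.Truncate}, $D_K(t)=\sum_{n\le N}\beta_nn^{-it}+O(e^{-K})$.

Let $x=e^{K/R}$. By \eqref{Eq.HypMoments} and \eqref{Eq.Second}, the sum of
$|a_n|^2$ over $x(\log x)^{-2A-1}<n\le x$ is $\gg x(\log x)^{-A}$. In this range
$R\log n=K+O(\log K)$, so $w_K(n)\gg K^{-1/2}$ by Stirling's formula. Hence
\begin{equation}\label{Eq.Mass}
\sum_{n\le N}|\beta_n|^2\gg(\log T)^{-A-1}.
\end{equation}
On the other hand, since $w_K(n)\le1$, for every $j\ge0$ we have
\begin{equation}\label{Eq.Tail}
\begin{aligned}
\sum_{\substack{n\le N\\ \Omega(n)>j}}|\beta_n|^2
&\le\Big(\sum_{n\le N}\frac{|a_n|^4}{n}\Big)^{1/2}
\Big(\sum_{n\le N}\frac{(3/2)^{\Omega(n)-j}}{n}\Big)^{1/2}\\
&\ll(\log T)^{A+2}(2/3)^{j/2}.
\end{aligned}
\end{equation}
Here we used $\prod_{p\le N}(1-3/(2p))^{-1}\ll(\log N)^{3/2}$.

Let $d_0=\lceil C\mathcal L\rceil$ and $d=\lceil\mathcal L^{1+\ep/4}\rceil$. By
\eqref{Eq.Mass} and \eqref{Eq.Tail}, if $C$ is large enough then the integers
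with $\Omega(n)\le d_0$ carry at least half of $\sum_n|\beta_n|^2$. Moreover,
$d^3(\log d)\log N=o(\log T)$. We may therefore apply Theorem
\ref{Thm:SmallValues}, with $\eta=1/8$ and $I=[T,2T]$, to a suitable multiple of
the sequence $(\beta_n)_{\Omega(n)\le d}$. This shows that
$$\Big|\sum_{\substack{n\le N\\ \Omega(n)\le d}}\beta_nn^{-it}\Big|
\ge\exp\big(-O(\mathcal L\log\mathcal L)\big)$$
outside a set of measure at most $T/8$. By Lemma \ref{Lem:Mean} and
\eqref{Eq.Tail}, the sum over $\Omega(n)>d$ has mean square $\ll e^{-d/6}$ on
$[T,2T]$. Its modulus is thus at most $e^{-d/20}$ outside a set of measure
$o(T)$. Since $d/(\mathcal L\log\mathcal L)\to\infty$, the proposition follows.
\end{proof}

Together with \eqref{Eq.FewZeros}, this already gives Theorem \ref{Thm:General}
with some power of $\log\log T$. To obtain the exponent $3+\ep$, we need a bound
for $f$ on the disc that touches the critical line.

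\begin{lem}\label{Lem:Inner}
For all $t\in[T,2T]$ outside a set of measure $o(T)$, if $k(t)\le K$ then
$U_t(R)\ll\mathcal L$.
\end{lem}

\begin{proof}
Let $J_0=\lfloor(\log T)/3\rfloor$. By \eqref{Eq.Truncate} with $Y=e^{J_0}$,
Lemma \ref{Lem:Mean} and \eqref{Eq.Second}, each $D_J$ with $J\le J_0$ has mean
square $\ll(\log T)^{A/2+1}$ on $[T,2T]$. Hence
$\sum_{J\le J_0}|D_J(t)|\le(\log T)^{A+2}$ outside a set of measure $o(T)$. If
$k(t)\le K$, then \eqref{Eq.FewZeros} gives $U_t(R+\delta/2)=o(\log T)$, and so
$\sum_{J>J_0}|D_J(t)|\ll1$ by \eqref{Eq.Cauchy}. Finally, Taylor's formula gives
$|f(s)|\le\sum_{J\ge0}|D_J(t)|$ for $|s-s_t|\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:General}]
The upper bound was proved in Section \ref{Sec:Jensen}. For the lower bound, let
$\kappa=\ep/8$, and fix $0<\omega<\delta$ with
$R+\omega<R^{1-\kappa}(R+\delta)^\kappa$. The conclusions of Proposition
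\ref{Pro:DK} and Lemma \ref{Lem:Inner} both hold on a subset of $[T,2T]$ of
measure at least $T/2$. Let $t$ belong to this set. By \eqref{Eq.Cauchy},
$$U_t(R+\omega)\ge K\log\Big(1+\frac\omega{2R}\Big)-O(\mathcal L^2)\gg K.$$
Suppose that $k(t)\le K\mathcal L^{-\ep}$. Then $U_t(R)\ll\mathcal L$. We apply
Lemma \ref{Lem:ThreeCircles} with radii $R$, $R+\omega$ and $R+\delta$. Since
$U_t(R+\delta)\ll\log T\ll K\mathcal L^4$, it gives
$$U_t(R+\omega)\ll(K\mathcal L^{-\ep})^{1-\kappa}(K\mathcal L^4)^\kappa
+K\mathcal L^{-\ep}\ll K\mathcal L^{-3\ep/8}.$$
For large $T$ this is a contradiction. Therefore $k(t)>K\mathcal L^{-\ep}$ on a
set of measure at least $T/2$, and \eqref{Eq.Count} yields
$$N_f(\sigma_0,T)\gg\frac{T\log T}{(\log\log T)^{3+2\ep}}.$$
As $\ep$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
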